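\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\es}{\varnothing}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\YYY}{\mathcal{Y}}
\newcommand{\ZZZ}{\mathcal{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\begin{center}
\textbf{\large The Least Dimension of Binary Polytopes\\ for the Permutation Groups of a Given Degree}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\noindent\textbf{Abstract}
Doignon (2018) realizes every finite group as the automorphism group of a binary, combinatorial polytope of diameter at most $2$ whose skeleton has no automorphisms besides those coming from isometries. For a permutation group of degree $n$, his construction may require a dimension exponential in $n$. We obtain all the same properties in dimension $n\lceil\log_2 n\rceil$, for every $n\ge17$. This value is exactly optimal for each such $n$: no binary polytope in a space of smaller dimension has the alternating group $A_n$ as its group of isometries. Moreover, for each individual group we come within a factor $2$ and an additive constant of the least dimension attainable with coordinate permutations.

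\medskip

\noindent\textbf{Keywords} Automorphism group, binary polytope, permutation group, sparse paving matroid

\medskip

\noindent\textbf{AMS-classification} 52B15; 05E18; 20B25; 52B40

\section{Introduction}\label{sect_intro}

A convex polytope in the euclidean space $\R^d$ is \textsl{binary} when its vertices lie in $\{0,1\}^d$. A binary polytope is \textsl{combinatorial} \citep{NP} when the midpoint of any pair of nonadjacent vertices is also the midpoint of a second pair of vertices. The \textsl{combinatorial automorphisms} of a polytope are the automorphisms of its face lattice, viewed as permutations of the vertices. \citet{SW} showed that every finite group occurs as the group of combinatorial automorphisms of a convex polytope. \citet[Theorem~1]{Doignon} strengthened this by producing, for every finite group $G$, a polytope $P$ in some $\R^d$ with five properties:
\begin{enumerate}[\quad\rm(i)]
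\item the combinatorial automorphisms of $P$ form a group isomorphic to $G$;
\item each of them is induced by an isometry of $\R^d$;
\item $P$ is binary and combinatorial;
\item the skeleton of $P$ has diameter at most $2$;
\item the skeleton has no automorphisms other than the combinatorial automorphisms of $P$.
\end{enumerate}

Doignon also discusses how small $d$ can be made. His polytope has one coordinate for each node of a graph with automorphism group $G$. Known bounds on such graphs \citep{Babai,Deligeorgaki} thus give a dimension linear in the order of $G$. In terms of the degree of $G$ as a permutation group, no choice of graph gives a polynomial bound, because graphs with group $A_n$ need exponentially many nodes \citep{Liebeck}. We determine here the best possible bound in terms of the degree.

\begin{theorem}\label{thm_upper}
Let $G$ be a finite group, and assume one of the following:
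\begin{enumerate}[\quad\rm(a)]
\item $G$ is isomorphic to a subgroup of $S_n$ with $n\ge17$, and $d=n\lceil\log_2n\rceil$;
\item $G$ is isomorphic to the automorphism group of a family of subsets of an $m$-element set with $m\ge2$, and $d=2m+6$.
\end{enumerate}
Then some $d$-dimensional polytope in $\R^d$ satisfies Properties~{\rm(i)--(v)}. Moreover, its automorphisms are all induced by coordinate permutations, and it is a pyramid over the base polytope of a matroid.
\end{theorem}

Every finite group satisfies (a) for some $n$ and (b) for some $m$. The value in (a) cannot be lowered for any $n\ge17$, even if we give up most of the five properties and allow arbitrary isometries.

\begin{theorem}\label{thm_lower}
Let $n\ge17$, and let $P$ be a binary polytope in $\R^d$. If the permutations of the vertices of $P$ induced by isometries form a group isomorphic to $A_n$, then
$$
d\;\ge\;n\lceil\log_2n\rceil\qquad\text{and}\qquad \dim P\;\ge\;(n-1)\lceil\log_2n\rceil .
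$$
\end{theorem}

Hence, for $n\ge17$, \emph{the least $d$ such that every subgroup of $S_n$ has a polytope in $\R^d$ with Properties~{\rm(i)--(v)} is exactly $n\lceil\log_2n\rceil$.}

We keep the two-step plan of \citet{Doignon}, but replace his graph with a packing, that is, a family of sets of equal size no two of which differ by a single exchange. Section~\ref{sect_packing} turns a group into a packing on few points, and Section~\ref{sect_polytope} turns a packing into a polytope. Section~\ref{sect_group} combines the two steps and draws some consequences. Section~\ref{sect_lower} contains the proof of Theorem~\ref{thm_lower}.

Two other lines of work are close to ours. For polytopes that need not be binary, \citet{SSW} break symmetries without raising the dimension, and \citet{CLS} show that the least dimension for a prescribed isometry group is the least degree of a faithful real representation. For $A_n$ this degree is $n-1$, so the logarithmic factor in Theorem~\ref{thm_lower} is the price of binary coordinates. On the other hand, the groups of coordinate permutations of subsets of $\{0,1\}^d$ are studied under the name of relation groups. \citet{GK} describe the simple ones, including all those isomorphic to $A_n$. Their classification thus covers the counterpart of Theorem~\ref{thm_lower} for coordinate permutations. It does not deal with other isometries, nor with faces or skeletons.

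\section{Building a Packing for any Group}\label{sect_packing}

Let $\Omega$ be a finite set of \textsl{points}. A \textsl{$w$-set} is a subset of $\Omega$ of size $w$, and the \textsl{distance} between two $w$-sets is $\delta(A,B)=|A\setminus B|$. A \textsl{packing} is a nonempty family $\ZZZ$ of $w$-sets, where $3\le w\le|\Omega|-3$, any two of which are at distance at least $2$. Its members are called \textsl{blocks}. For a family of subsets of $\Omega$, the symbol $\Aut$ denotes the group of permutations of $\Omega$ that preserve the family. We will need packings with the following property, which is automatic when $|\Omega|\ne2w$:
\begin{quote}
[*]~no permutation of $\Omega$ maps $\ZZZ$ onto $\{\Omega\setminus B : B\in\ZZZ\}$.
\end{quote}

Until Proposition~\ref{prop_degree} is proved, we fix $n\ge17$ and set
$$
k=\lceil\log_2n\rceil\ge5,\qquad \Omega=[k]\times[n],
$$
where $[n]=\{1,\dots,n\}$. A subset $X$ of $\Omega$ is viewed as a binary matrix. Its \textsl{column} $v$ is the set $\{r:(r,v)\in X\}$, and the \textsl{weight} of its row $r$ is the number of $v$ with $(r,v)\in X$. The group $S_n$ acts on $\Omega$ through the second factor.

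Our packing will consist of an orbit of $S_n$, which reduces the automorphism group to $S_n$, and an orbit of $G$, which reduces it further to $G$. Passing to a subgroup by adding one of its orbits is a known device for relation groups (\citealp[Lemma~3.1]{DS}; see also \citealp{GK}, who consider parallel copies of an action as well). Here both orbits must in addition fit into a single packing, without any extra point.

The \textsl{density} of a point in a nonempty family of sets is the proportion of members that contain the point. We use two simple facts.
\begin{enumerate}[\quad\rm(F1)]
\item For $H\le S_n$, the density of $(r,v)$ in an orbit $HX$ is the proportion of elements $u$ of the orbit $Hv$ for which $(r,u)\in X$.
\item If two members of an orbit $S_nX$ are at distance $1$, one is obtained from the other by exchanging two columns that differ in exactly one element.
\end{enumerate}
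For (F1), note that $h^{-1}v$ is uniformly distributed on $Hv$ when $h$ is uniform in $H$. For (F2), the two matrices have the same row weights, so they differ at two points $(r,u)$, $(r,v)$ of one row. They also have the same multiset of columns, so columns $u$ and $v$ have been exchanged.

\begin{lemma}\label{lem_X}
For any subgroup $G$ of $S_n$ there is a subset $X$ of $\Omega$ such that
\begin{enumerate}[\quad\rm(i)]
\item $(k-1)n/2\le|X|\le kn/2$, and row $1$ of $X$ has weight at least $k+2$;
\item if $G$ is transitive, no row of $X$ has weight $1$ or $n-1$;
\item any $\sigma$ in $S_n$ with $\sigma X\in GX$ belongs to $G$;
\item distinct members of $GX$ are at distance at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $u$, $v$ in $[n]$ \textsl{twins} if $u=v$ or the transposition $(u\,v)$ lies in $G$. This is an equivalence relation preserved by $G$, and $G$ contains every permutation that stabilizes each class. Let $t$ be the number of classes. As $t\le2^k$, we may label the classes with distinct subsets of $[k]$. If $t\ge4$, we make sure that the labels include two pairs of complementary sets. Let column $v$ of $X$ be the label of the class of $v$. Complementing a row, or permuting the rows, yields another matrix of the same kind.

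(i) Complementing the rows one after the other takes the size from $|X|$ to $kn-|X|$ in steps of at most $n$. At some stage the size is therefore within $n/2$ of $kn/2$. Stop there, and complement all rows if the size exceeds $kn/2$. Then move a row of maximum weight to the first place. Its weight is at least $(k-1)n/(2k)\ge2n/5>2^k/5>k+1$.

(ii) If $t\ge4$, the complementary labels give each row two ones and two zeros. If $t\le3$ and $G$ is transitive, all classes have size $n/t\ge2$. This number divides both the number of ones and the number of zeros in each row.

(iii) If $\sigma X=gX$ with $g\in G$, then $g^{-1}\sigma$ stabilizes each class, and so it lies in $G$.

(iv) Otherwise $\delta(X,gX)=1$ for some $g$ in $G$. By (F2), $gX=(u\,v)X$ for two unequal columns $u$, $v$ of $X$. By (iii), $u$ and $v$ are twins, so their columns are equal, a contradiction.
\end{proof}

\begin{lemma}\label{lem_Y}
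For any integer $w$ with $(k-1)n/2\le w\le kn/2$ there is a $w$-set $Y$ such that
\begin{enumerate}[\quad\rm(i)]
\item row $1$ of $Y$ has weight $1$, and the other row weights lie between $2$ and $n-2$;
\item distinct members of $S_nY$ are at distance at least $2$;
\item $\Aut(S_nY)=S_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=\{1,k\}$ if $w$ is even, and $L=\{1,k-2,k\}$ if $w$ is odd. The first $k$ columns of $Y$ are
$$
L,\quad\{2,3\},\quad\{3,4\},\quad\dots,\quad\{k-1,k\},\quad\es .
$$
They contain $2k-2$ or $2k-1$ points, so the number of points still to be placed is even. It is positive because $w\ge2n$. Let $h$ be the largest even integer below $k$. We take each of the remaining $n-k$ columns of the form $\{2,3,\dots,2j+1\}$ with $0\le2j\le h$, the value $j=0$ giving $\es$. These columns can supply any even number of points up to $(n-k)h$, so it suffices to check that $(n-k)h\ge kn/2$. For $k=5$ this reads $4(n-5)\ge5n/2$, which is true. For $k\ge6$ it follows from $h\ge2k/3$ and $n-k\ge3n/4$.

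(i) Only the column $L$ contains $1$. Each of $3,\dots,k$ lies in at least two of the first $k$ columns, and $2$ lies in $\{2,3\}$ and in one of the last $n-k$ columns. Each element of $[k]$ is missed by the empty column and by one of the $k-2\ge3$ columns $\{r,r+1\}$.

(ii) The columns other than $L$ have even size and omit $1$, and none of them equals $L\setminus\{1\}$. Thus no two columns differ in exactly one element, and (F2) applies.

(iii) Let $\sigma\in\Aut(S_nY)$. By (F1) and (i), the points of density $1/n$ are those of row $1$. After composing $\sigma$ with an element of $S_n$, we may assume that it fixes each of them. The members of $S_nY$ containing $(1,u)$ have $L$ as column $u$, and the other columns of $Y$ in an arbitrary order. So by (i), a point $(r,v)$ with $r\ge2$ lies in all or in none of these members exactly when $v=u$. Hence $\sigma$ stabilizes $[k]\times\{u\}$, where it acts as a permutation $\rho$ of $[k]$ fixing $1$.

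Now $\rho$ preserves the set of columns of $Y$. The two-element columns omitting $1$ form the path $2,3,\dots,k$, so $\rho$ is an automorphism of this path. Also $\rho$ stabilizes $L$, which contains the end $k$ of the path but not the end $2$. So $\rho$ is the identity. As $u$ was arbitrary, $\sigma$ is the identity.
\end{proof}

\begin{proposition}\label{prop_degree}
For $n\ge17$, any subgroup $G$ of $S_n$ is isomorphic to the automorphism group of a packing on $n\lceil\log_2n\rceil$ points that satisfies Condition~{\rm[*]}.
\end{proposition}

\begin{proof}
Take $X$ from Lemma~\ref{lem_X}, and then $Y$ from Lemma~\ref{lem_Y} with $w=|X|$. Set $\YYY=S_nY$ and $\ZZZ=GX\cup\YYY$. The weights of row $1$ show that a member of $GX$ and a member of $\YYY$ are at distance at least $k+1$. Thus $\ZZZ$ is a packing, and clearly $G\le\Aut(\ZZZ)$.

Link two blocks when their distance is at most $k$. An exchange of two columns moves a set by a distance at most $k$, so $\YYY$ is a connected component of the resulting graph.

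Let $\sigma$ be a permutation of $\Omega$, and suppose that one of the two mappings $B\mapsto\sigma B$ and $B\mapsto\Omega\setminus\sigma B$ preserves $\ZZZ$. Call this mapping $\varphi$. It preserves distances, so $\KKK=\varphi(\YYY)$ is a component. Some point has density $1/n$ in $\KKK$ if $\varphi$ is of the first form, and density $(n-1)/n$ if $\varphi$ is of the second form.

Assume $\KKK\subseteq GX$. The group $G$ permutes the components and is transitive on $GX$. Hence $\KKK$ is an orbit of its stabilizer $H$ in $G$. By (F1), a density $1/n$ or $(n-1)/n$ forces $H$ to be transitive on $[n]$, and some row of $X$ to have weight $1$ or $n-1$. This contradicts Lemma~\ref{lem_X}(ii).

Therefore $\KKK=\YYY$. No point has density $(n-1)/n$ in $\YYY$, so $\varphi$ is of the first form, which proves [*]. Furthermore $\sigma\in S_n$ by Lemma~\ref{lem_Y}(iii). As $\sigma$ preserves $GX=\ZZZ\setminus\YYY$, Lemma~\ref{lem_X}(iii) gives $\sigma\in G$.
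\end{proof}

Our second construction starts from an arbitrary family of sets.

\begin{proposition}\label{prop_family}
Let $\HHH$ be a family of subsets of a set $V$ of size $m\ge2$. Some packing on $2m+6$ points satisfies Condition~{\rm[*]} and has its automorphism group isomorphic to $\Aut(\HHH)$.
\end{proposition}

\begin{proof}
Add $\es$ to $\HHH$, and add all singletons if $\HHH$ contains none. This does not change $\Aut(\HHH)$. Define five nonempty families as follows: $\HHH_1=\{\es\}$; the families $\HHH_2$ and $\HHH_3$ consist of the members of $\HHH$ of odd and of even size, respectively; and $\HHH_4$ and $\HHH_5$ consist of all subsets of $V$ of odd and of even size, respectively. Let $\Omega$ be the disjoint union of $V$, a copy $V'$ of $V$, and $T=\{t_1,\dots,t_6\}$. The blocks are the $(m+2)$-sets
$$
B(S,i)\;=\;S\cup(V\setminus S)'\cup\{t_i,t_{i+1}\},\qquad 1\le i\le5,\quad S\in\HHH_i .
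$$
The distance between $B(R,i)$ and $B(S,j)$ is $|R\mathbin{\triangle}S|+\min(2,|i-j|)$, and $|R\mathbin{\triangle}S|$ has the parity of $i-j$. So we have a packing. It satisfies [*] because $2(m+2)\ne|\Omega|$.

Call two points \textsl{partners} if each block contains exactly one of them. As every subset $S$ of $V$ is used, the partners inside $V\cup V'$ are precisely the pairs $\{v,v'\}$. A point of $V\cup V'$ lies in some but not all of the blocks $B(S,5)$, so it has no partner in $T$. Two points of $T$ are never partners, since they miss one of $\{t_1,t_2\}$, $\{t_3,t_4\}$, $\{t_5,t_6\}$.

Consequently, an automorphism $\sigma$ of the packing stabilizes $T$ and acts on the path $t_1,\dots,t_6$. Now $t_1$ lies in one block and $t_6$ in $2^{m-1}\ge2$ blocks, so $\sigma$ fixes $T$ pointwise. It then stabilizes $B(\es,1)$, hence $V'$ and $V$. Since $\sigma$ preserves partners, it acts in the same way on $V$ and $V'$. Its action on $V$ preserves $\HHH_2\cup\HHH_3=\HHH$. Conversely, every automorphism of $\HHH$ extends to the packing in this way.
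\end{proof}

\section{Building a Binary Polytope for any Packing}\label{sect_polytope}

Throughout this section, $\ZZZ$ is a packing of $w$-sets in an arbitrary finite set $\Omega$. A \textsl{basis} is a $w$-set that is not a block. It is classical that these sets are the bases of a matroid, called sparse paving \citep[see][]{Knuth}. With $\chi$ denoting characteristic vectors, we define
$$
P(\ZZZ)\;=\;\conv\big(\{0\}\cup\{\chi(B): B\text{ is a basis}\}\big)\;\subseteq\;\R^\Omega .
$$
The vectors $\chi(B)$ have coordinate sum $w$. Hence $P(\ZZZ)$ is a pyramid, with apex $0$, over the base polytope of the matroid. The two propositions below are in essence special cases of known facts on base polytopes \citep{NP} and on basis graphs \citep{HNT,Maurer}. We give direct proofs, which need no matroid theory.

We write $A-p+q$ for $(A\setminus\{p\})\cup\{q\}$. The \textsl{exchange graph} $E(B)$ of a basis $B$ has node set $\Omega$, and links $p\in B$ to $q\notin B$ when $B-p+q$ is a basis.

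\begin{lemma}\label{lem_exchange}
Let $B$ be a basis.
\begin{enumerate}[\quad\rm(i)]
\item The graph $E(B)$ is the complete bipartite graph on $B$ and $\Omega\setminus B$ minus a matching. In particular, it is connected.
\item Any two points of $B$ and any two points outside $B$ can be numbered $p_1,p_2$ and $q_1,q_2$ so that $B-p_1+q_1$ and $B-p_2+q_2$ are both bases.
\end{enumerate}
\end{lemma}

\begin{proof}
Two sets $B-p+q$ with the same $p$, or with the same $q$, are at distance $1$, so they are not both blocks. Thus the missing links form a matching. Both sides have at least three nodes, so any two nodes on one side have a common neighbour. This proves (i). For (ii), a matching cannot meet both perfect matchings of a four-cycle.
\end{proof}

\begin{proposition}\label{prop_skeleton}
The polytope $P(\ZZZ)$ has the following properties:
\begin{enumerate}[\quad\rm(i)]
\item its dimension is $|\Omega|$;
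\item two vertices $\chi(A)$ and $\chi(B)$ are adjacent if and only if $\delta(A,B)=1$;
\item it is binary and combinatorial;
\item the origin is the only vertex adjacent to all others, and so the diameter is $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Each link $\{p,q\}$ of an exchange graph gives a difference $\chi(\{q\})-\chi(\{p\})$ of two vertices. By connectedness, these differences span the hyperplane of coordinate sum $0$. The apex adds one dimension.

(ii) and (iii) The apex is adjacent to all other vertices. If $\delta(A,B)=1$, the smallest face of the unit cube containing $\chi(A)$ and $\chi(B)$ contains no other vertex of $P(\ZZZ)$, so these two vertices are adjacent.

Suppose $\delta(A,B)=j\ge2$. We look for $p\in A\setminus B$ and $q\in B\setminus A$ such that $A-p+q$ and $B-q+p$ are both bases. For $j=2$ they are given by Lemma~\ref{lem_exchange}(ii). For $j\ge3$, Lemma~\ref{lem_exchange}(i) shows that at most $2j$ of the $j^2$ pairs $(p,q)$ fail. The two new vertices differ from $\chi(A)$ and $\chi(B)$ and have the same midpoint. In particular, $\chi(A)$ and $\chi(B)$ are not adjacent.

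(iv) Given a basis $B$, take distinct $p_1,p_2$ in $B$ and distinct $q_1,q_2,q_3$ outside $B$. The sets $B-p_1-p_2+q_1+q_2$ and $B-p_1-p_2+q_1+q_3$ are at distance $1$. So one of them is a basis, and it is at distance $2$ from $B$.
\end{proof}

\begin{proposition}\label{prop_auto}
If $\ZZZ$ satisfies Condition~{\rm[*]}, every automorphism of the skeleton of $P(\ZZZ)$ is induced by a coordinate permutation belonging to $\Aut(\ZZZ)$. Consequently, $P(\ZZZ)$ satisfies Properties~{\rm(i)--(v)} of Section~\ref{sect_intro} for the group $\Aut(\ZZZ)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop_skeleton}, an automorphism $\gamma$ of the skeleton fixes the origin. We may thus view it as an automorphism of the graph on the bases in which sets at distance $1$ are linked. If $\delta(A,B)\ge2$, Lemma~\ref{lem_exchange}(ii) gives a neighbour of $A$ that is closer to $B$. So the distance in this graph is $\delta$, and $\gamma$ preserves $\delta$.

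The bases containing a given $(w-1)$-set form a clique, and so do the bases contained in a given $(w+1)$-set. Every clique lies in one of these. Each of them has at least three members, because it arises from at least four $w$-sets of which at most one is a block. Two of them that come from different sets share at most two members. Hence they are distinct, and they are exactly the maximal cliques.

The maximal cliques through a basis $B$ are therefore indexed by $\Omega$: let $K_B(p)$ be the one defined by the set $B\mathbin{\triangle}\{p\}$. For $p\ne q$, the cliques $K_B(p)$ and $K_B(q)$ share a member other than $B$ exactly when $p$ and $q$ are linked in $E(B)$. That member is then $B\mathbin{\triangle}\{p,q\}$.

Fix a basis $B$, let $B'=\gamma(B)$, and define a permutation $\sigma$ of $\Omega$ by $\gamma(K_B(p))=K_{B'}(\sigma p)$. Then $\sigma$ is an isomorphism from $E(B)$ to $E(B')$. These bipartite graphs are connected, so either $B'=\sigma B$ or $B'=\Omega\setminus\sigma B$. Accordingly, set $\varphi(A)=\sigma A$ or $\varphi(A)=\Omega\setminus\sigma A$. In both cases $\varphi$ is a permutation of the collection of all $w$-sets that preserves $\delta$. For any link $\{p,q\}$ of $E(B)$,
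$$
\gamma(B\mathbin{\triangle}\{p,q\})\;=\;B'\mathbin{\triangle}\{\sigma p,\sigma q\}\;=\;\varphi(B\mathbin{\triangle}\{p,q\}).
$$
So the mapping $\psi=\varphi^{-1}\circ\gamma$, from bases to $w$-sets, preserves $\delta$ and fixes $B$ and its neighbours.

We show by induction on $j=\delta(A,B)$ that $\psi$ fixes every basis $A$. Let $j\ge2$. Lemma~\ref{lem_exchange}(ii) provides distinct $p_1,p_2$ in $A\setminus B$ and distinct $q_1,q_2$ in $B\setminus A$ such that $A-p_1+q_1$ and $A-p_2+q_2$ are bases. Both are fixed by $\psi$. The $w$-sets at distance $1$ from both of them are
$$
A,\qquad A-p_1+q_2,\qquad A-p_2+q_1,\qquad A-p_1-p_2+q_1+q_2 ,
$$
and only $A$ among them is at distance $j$ from $B$. Hence $\psi(A)=A$.

Thus $\varphi$ agrees with $\gamma$ on the bases. It permutes the bases, and therefore also the blocks. Condition~[*] excludes the second form of $\varphi$, so $\gamma$ is induced by $\sigma$, and $\sigma\in\Aut(\ZZZ)$.

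Conversely, $\Aut(\ZZZ)$ acts on $P(\ZZZ)$ by coordinate permutations, and it acts faithfully on the vertices because they span $\R^\Omega$. Every combinatorial automorphism is an automorphism of the skeleton, so Properties~(i), (ii) and (v) follow. Properties~(iii) and (iv) are in Proposition~\ref{prop_skeleton}.
\end{proof}

\section{Building a Polytope of Low Dimension for any Group}\label{sect_group}

\begin{proof}[Proof of Theorem~\ref{thm_upper}]
Proposition~\ref{prop_degree} in case (a), and Proposition~\ref{prop_family} in case (b), give a packing $\ZZZ$ on $d$ points that satisfies [*] and has $\Aut(\ZZZ)\cong G$. By Propositions~\ref{prop_skeleton} and~\ref{prop_auto}, the pyramid $P(\ZZZ)$ has all the required properties.
\end{proof}

Case (b) applies in particular to a graph on $m$ nodes. From such a graph \citet{Doignon} obtains Properties~(i)--(iv) in dimension $m$, and all five properties in dimension at most $3m$. The advantage of allowing any family of sets is that the result becomes nearly optimal for each group.

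\begin{corollary}\label{cor_two}
Let $G$ be a nontrivial group. Suppose that some binary polytope in $\R^d$ has its group of combinatorial automorphisms isomorphic to $G$, and that they are all induced by coordinate permutations. Then $G$ has a polytope as in Theorem~\ref{thm_upper} of dimension at most $2d+6$.
\end{corollary}

\begin{proof}
Call two coordinates equivalent when they agree on the given polytope, and keep one coordinate from each class. This produces an affinely isomorphic polytope. Its automorphisms are still induced by coordinate permutations, since the original ones permute the classes. Now only the identity permutation fixes all vertices. So the vertices form a family of sets, on at most $d$ points, whose automorphism group is isomorphic to $G$. Apply case (b).
\end{proof}

For solvable groups, the logarithm disappears.

\begin{corollary}
Any solvable subgroup $G$ of $S_n$, where $n\ge3$, has a polytope as in Theorem~\ref{thm_upper} of dimension $8n+6$.
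\end{corollary}

\begin{proof}
By a theorem of \citet{Seress}, there is a colouring of $[n]$ with at most five colours that is preserved by no element of $G$ but the identity. Encode the colours by distinct nonempty subsets of $[3]$, and use them as the columns of a set $X\subseteq[3]\times[n]$. For $0\le i\le n$, put $X_i=X\cup(\{4\}\times[i])$. These sets have distinct sizes, all at least $3$. Consider the family on $[4]\times[n]$ formed by the singletons $\{(1,v)\}$, the pairs $\{(r,v),(r+1,v)\}$ and the sets $gX_i$ for $g\in G$.

The family is preserved by $G$. The singletons and pairs force any automorphism $\sigma$ to lie in $S_n$. After composing with an element of $G$, we may assume $\sigma X=X$. For each $i$ we have $\sigma X_i=gX_i$ for some $g\in G$. Then $gX=X$, so $g$ is the identity and $\sigma[i]=[i]$. Thus $\sigma$ is the identity, and case (b) applies with $m=4n$.
\end{proof}

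For particular groups, a direct choice of the packing may give the exact optimum.

\begin{example}
For $n\ge11$, the translates of $\{0,1,3\}$ modulo $n$ form a packing that satisfies [*]. Link two points when they lie in a common block. Linked points at circular distance $1$, $2$, $3$ have respectively $4$, $3$, $2$ common neighbours. So any automorphism is a rotation or a reflection, and reflections are excluded because $\{0,2,3\}$ is not a block. Hence the cyclic group $C_n$ has a polytope with Properties~(i)--(v) in $\R^n$.

When $n$ is prime, no smaller space will do. Indeed, an isometry of order $n$ acts by a rational matrix on the span of the differences of vertices, so this span has dimension at least $n-1$. In $\R^{n-1}$ the polytope would be full-dimensional, and the isometry would have a single fixed point. That point would be both the circumcentre $(\frac12,\dots,\frac12)$ and the centroid of an orbit of $n$ vertices, which is impossible as $n$ is odd.
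\end{example}

The low dimension has a cost: the polytopes in Theorem~\ref{thm_upper} have exponentially many vertices in terms of $d$, whereas those of \citet{Doignon} have $O(d^2)$.

\section{Bounding the Dimension for the Alternating Group}\label{sect_lower}

An isometry of a binary polytope need not preserve the unit cube, as the regular simplices built from Hadamard matrices show. To prove Theorem~\ref{thm_lower}, we therefore study each coordinate as a function on an orbit of vertices. For functions with values in $\{0,1\}$ on all of $S_n$, the last assertion of the next lemma is due to \citet[Corollary~2]{EFP}. We need it for $A_n$.

\begin{lemma}\label{lem_dictator}
Let $n\ge10$, let $c$ be a real $n\times n$ matrix, and put $f(\pi)=\sum_i c(i,\pi(i))$ for $\pi\in S_n$. If $f$ has values in $\{0,1\}$ on $A_n$, the same holds on $S_n$. Moreover, $f$ then depends only on $\pi(i)$ for some $i$, or only on $\pi^{-1}(j)$ for some $j$.
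\end{lemma}

\begin{proof}
A \textsl{switch} is a quadruple $(i,i';j,j')$ with $i\ne i'$ and $j\ne j'$. Its \textsl{gain} is
$$
\Delta\;=\;c(i,j')+c(i',j)-c(i,j)-c(i',j').
$$
The switch \textsl{applies} to $\pi$ when $\pi(i)=j$ and $\pi(i')=j'$. It then replaces $\pi$ with $\pi\circ(i\,i')$, which changes the parity and adds $\Delta$ to $f$. Exchanging $j$ and $j'$ reverses the sign of the gain. Two switches are \textsl{disjoint} when they involve no common row and no common column of $c$. As $n\ge10$, up to four pairwise disjoint switches always apply to a common even permutation.

The gains of two disjoint switches thus satisfy $|\Delta|\pm|\Delta'|\in\{-1,0,1\}$ for both signs. If neither gain is zero, then $|\Delta|=|\Delta'|=\frac12$, and every switch disjoint from the first one has gain $\pm\frac12$. We then find four pairwise disjoint switches of gain $\frac12$, and so two values of $f$ on $A_n$ that differ by $2$. This is impossible. Hence one of any two disjoint switches has gain $0$, and all gains lie in $\{-1,0,1\}$. Two disjoint switches apply to any odd permutation, so $f$ has the same value there as at some even permutation. This proves the first assertion.

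Since the gains are integers, so are the numbers $c'(i,j)=c(i,j)-c(i,1)-c(1,j)+c(1,1)$. By Egerv\'ary's duality theorem for the assignment problem \citep[Chapter~17]{Schrijver}, we can subtract integers from the rows and columns of $c'$ so as to obtain a nonnegative matrix $c''$ with $\sum_ic''(i,\pi(i))=0$ for some $\pi$. All these operations change $f$ by a constant, whence
$$
f(\pi)\;=\;\min f+\sum_ic''(i,\pi(i)).
$$
Two positive entries of $c''$ in different rows and different columns would give $f$ a value at least $2$. So the positive entries all lie in one row or all lie in one column.
\end{proof}

We also need the small representations of $A_n$. The irreducible characters of $S_n$ labelled by the partitions $(n)$, $(n-1,1)$, $(n-2,2)$, $(n-2,1,1)$ and by their conjugates have degrees $1$, $n-1$, $n(n-3)/2$ and $(n-1)(n-2)/2$. For $n\ge15$, \citet{Rasala} shows that all other irreducible characters have degree at least $n(n-1)(n-5)/6$. On restriction to $A_n$, the listed characters remain irreducible, and any other one has at most two constituents, of equal degree. So the only irreducible representations of $A_n$ of degree less than $n(n-3)/2$ are the trivial one and the one given by permuting the coordinates in
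$$
U\;=\;\{u\in\R^n: u_1+\dots+u_n=0\}.
$$

\begin{proof}[Proof of Theorem~\ref{thm_lower}]
Let $k=\lceil\log_2n\rceil$. We may assume $\dim P<nk$, since otherwise both inequalities hold.

\smallskip

\textsl{Step 1: a vertex with distinct columns.}
Take the centroid of the vertices as the origin of the affine hull $W$ of $P$. Then $A_n$ acts faithfully on $W$ by orthogonal mappings. As $nk\le n(n-3)/2$, the space $W$ is the orthogonal sum of a pointwise fixed subspace $W_0$ and of $\mu\ge1$ copies of $U$. An invariant inner product on $U$ is unique up to a scalar. So we may identify $W$ isometrically with the space of pairs formed by a vector of $W_0$ and a $\mu\times n$ matrix with zero row sums, in such a way that $A_n$ permutes the columns.

The whole group $S_n$ acts on $W$ by permuting the columns, faithfully and by isometries, and these isometries extend to $\R^d$. A vertex with two equal columns has the same orbit under $S_n$ as under $A_n$. If all vertices were of this kind, isometries would induce at least $n!$ permutations of the vertices. Hence some vertex $p$ has distinct columns $p_1,\dots,p_n\in\R^\mu$. For $\pi\in S_n$, the point $\pi p$ has the column $p_i$ in position $\pi(i)$.

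Each of the $d$ coordinates of $\R^d$ is an affine function on $W$. Its value at $\pi p$ therefore has the form
\begin{equation}\label{eqn_coordinate}
f(\pi)\;=\;\text{constant}+\sum_i\lambda_{\pi(i)}(p_i),
\end{equation}
where $\lambda_1,\dots,\lambda_n$ are linear forms on $\R^\mu$. As $\pi p$ is a vertex for even $\pi$, Lemma~\ref{lem_dictator} applies to $f$.

\smallskip

\textsl{Step 2: the bound on $\dim P$.}
For a coordinate as in \eqref{eqn_coordinate}, put $\ell=\lambda_1-\lambda_2$. Exchanging $p_i$ in position $1$ with $p_{i'}$ in position $2$ adds $\ell(p_{i'})-\ell(p_i)$ to the coordinate. All these differences lie in $\{-1,0,1\}$, so $\ell$ takes at most two values on $\{p_1,\dots,p_n\}$. Such an exchange changes at least one coordinate, so the $d$ forms $\ell$ together separate $p_1,\dots,p_n$. A maximal linearly independent set of these forms has at most $\mu$ members and still separates them. Thus $2^\mu\ge n$, and $\dim P\ge(n-1)\mu\ge(n-1)k$.

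\smallskip

\textsl{Step 3: two kinds of coordinates.}
If the function $f$ of a coordinate depends only on $\pi^{-1}(j)$ for some $j$, we attach the coordinate to one such \textsl{position} $j$. Otherwise $f(\pi)=g(\pi(i))$ for some $i$, and we attach the coordinate to the \textsl{index} $i$. In the latter case $g$ takes each of the values $0$ and $1$ at least twice, for else we would be in the former case. Let $d_j$ and $e_i$ be the numbers of coordinates attached to position $j$ and to index $i$, so that $d=\sum_jd_j+\sum_ie_i$.

When $\pi(i)=j$, the coordinates of $\pi p$ attached to position $j$ form a vector $x_j(i)\in\{0,1\}^{d_j}$, and those attached to index $i$ form a vector $z_i(j)\in\{0,1\}^{e_i}$. Consider the Hamming distances
$$
a_j(i,i')=\|x_j(i)-x_j(i')\|^2,\qquad b_i(j,j')=\|z_i(j)-z_i(j')\|^2 .
$$
Let $i\ne i'$ and $j\ne j'$, and choose $\pi$ with $\pi(i)=j$ and $\pi(i')=j'$. We compute the squared distance between $\pi p$ and $\pi(i\,i')p$, first in $\R^d$ and then with matrices:
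\begin{equation}\label{eqn_distance}
a_j(i,i')+a_{j'}(i,i')+b_i(j,j')+b_{i'}(j,j')\;=\;2\,\|p_i-p_{i'}\|^2\;>\;0 .
\end{equation}

\smallskip

\textsl{Step 4: if $e_i>0$, then $z_i(1),\dots,z_i(n)$ are affinely independent, and so $e_i\ge n-1$.}
By \eqref{eqn_distance}, the sum of the functions $b$ of any two distinct indices has the form $(j,j')\mapsto\beta_j+\beta_{j'}$ for $j\ne j'$. For three distinct indices we have $2b_i=(b_i+b_{i'})+(b_i+b_{i''})-(b_{i'}+b_{i''})$. Hence there are real numbers $\beta_1,\dots,\beta_n$ with
$$
b_i(j,j')=\beta_j+\beta_{j'}\qquad(j\ne j').
$$
The triangle inequality for the Hamming distance gives $\beta_j\ge0$. Suppose $\beta_j=0$. Then $b_i(l,l')=b_i(l,j)+b_i(j,l')$ whenever $j$, $l$, $l'$ are distinct. So in each coordinate at most one vector $z_i(l)$ differs from $z_i(j)$. But each coordinate attached to $i$ takes both values at least twice. Thus all $\beta_j$ are positive. The points $z_i(j)$ then have the same euclidean distances as $n$ pairwise orthogonal vectors of lengths $\sqrt{\beta_j}$, and so they are affinely independent.

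\smallskip

\textsl{Step 5: counting the coordinates.}
Let $s$ be the number of indices $i$ with $e_i>0$. If $s\ge k+1$, Step~4 gives $d\ge(k+1)(n-1)\ge nk$. So assume $s\le k$.

Take distinct $i$, $i'$ with $e_i=e_{i'}=0$. Since \eqref{eqn_distance} holds for all pairs $j\ne j'$, we get $a_j(i,i')=\|p_i-p_{i'}\|^2>0$ for every $j$. Hence, for each $j$, the $n-s$ vectors $x_j(i)$ with $e_i=0$ are distinct, and
$$
2^{d_j}\;\ge\;n-s .
$$
If $s=0$, this gives $d\ge nk$. If $s\ge1$, we still have $n-s>2^{k-1}-k\ge2^{k-2}$. So $d_j\ge k-1$ for all $j$, and
$$
d\;\ge\;n(k-1)+s(n-1)\;\ge\;nk-1 .
$$

It remains to exclude $d=nk-1$. In that case $s=1$, the exceptional index $i$ has $e_i=n-1$, and every $d_j$ equals $k-1$. From $n-1\le2^{k-1}<n$ we get $n=2^{k-1}+1$, an odd number. For each $j$, the vectors $x_j(i')$ with $i'\ne i$ run through all of $\{0,1\}^{k-1}$. Therefore $\sum_{i'\ne i}a_j(i,i')=(k-1)2^{k-2}$, which does not depend on $j$. Summing \eqref{eqn_distance} over all $i'\ne i$ now shows that $b_i(j,j')$ is the same for all $j\ne j'$.

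Thus $z_i(1),\dots,z_i(n)$ are the vertices of a full-dimensional regular simplex inscribed in the unit cube of $\R^{n-1}$. Its centroid equals its circumcentre, which is $(\frac12,\dots,\frac12)$. But the centroid of an odd number of binary vectors has no coordinate equal to $\frac12$. This contradiction proves $d\ge nk$.
\end{proof}

The proof relies on the action of $A_n$ by isometries. We do not know whether a smaller dimension becomes possible when $A_n$ is only required to be the group of combinatorial automorphisms of a binary polytope.

\end{document}
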